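# Shortlists and Their Limits: Optimal Disclosure to a Logit Receiver with Many Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platforms disclose information to users who choose among many options and do not always pick the best one. For two options and logit choice, optimal disclosure is known to have a simple censorship form. We study any number of options, with arbitrary correlation and arbitrary platform payoffs. One quantity governs both the structure and the complexity of the problem: $\beta^2/\varepsilon$, where $\beta\ge1$ is the user's rationality level and $\varepsilon$ is the tolerated loss.

Every policy can be replaced, at loss $\varepsilon$, by a more transparent one that announces a *shortlist* of $O(\beta^2/\varepsilon)$ states containing the true state. For state-independent payoffs we determine the exact worst-case loss of every list length. Shortlists yield near-optimal policies, including rationality-robust ones, in time $N^{O(\beta^2/\varepsilon)}$ on inputs of size $N$. Under Gap-ETH this exponent is optimal, up to a constant factor, among all algorithms. When $\beta$ may grow polynomially, the best approximation factor for $n$ options is $n^{1-o(1)}$ unless P = NP, although the problem for a fully rational user is a linear program.

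## 1. Introduction

A shopper on a marketplace seldom faces a single offer. She compares many products, the platform knows more about them than she does, and the platform's revenue depends on which one she buys. Bayesian persuasion (Kamenica and Gentzkow 2011) models the platform as committing to a rule that turns its information, the *state*, into messages. With a fully rational user, the problem is well understood for any number of options. It suffices to recommend an action, and the best recommendation rule solves a linear program (Dughmi and Xu 2016).

In operations and marketing, however, such choices are usually described by the multinomial logit model, also called logit quantal response (McKelvey and Palfrey 1995). Better options are chosen more often, and a rationality level $\beta$ measures how much more often. A logit user reacts to the size of every utility difference, so recommendations no longer suffice.

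Feng, Ho, Tang, and Wei (2026), building on Feng, Ho, and Tang (2024), solve the case of two actions and a state-independent platform payoff. They show that censorship is optimal, that it remains so when $\beta$ is unknown, and that less rational users should receive more information. Their analysis uses the fact that a belief matters only through one number. Both papers leave the case of many actions open. We ask two questions about it.

> **(Question 1)** *With many actions, is there still a simple disclosure format that loses little? Does a less rational user still permit more transparency?*

> **(Question 2)** *Can a near-optimal policy be computed efficiently, for a known or an uncertain rationality level? How does the computational cost depend on that level?*

### 1.1 Our Contributions and Techniques

We answer both questions for the general model, with $m$ states, $n$ actions, receiver utilities in $[0,1]$, and input size $N$.

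**Shortlists are universally near-optimal.** A *shortlist* policy announces $k$ states, one of which is the true state. Every policy has a more informative shortlist version that nearly preserves the probability of every state–action pair (Theorem 1). If the platform's payoff depends only on the action, the worst-case fraction of the optimum attainable with $k$-state messages is exactly

$$\Gamma_k(\beta)=e^{-k\psi(\beta/k)}\ \ge\ e^{-\beta^2/(8k)},\qquad \psi(s)=\ln\frac{e^s-1}{s}+\frac{s}{e^s-1}-1 .$$

The guarantee does not depend on the number of states or actions. A less rational user thus permits a shorter list in every persuasion problem.

**The complexity of logit persuasion.** Our main result determines the cost of finding a good policy.

| Rationality level | Achievable fraction of the optimum | Impossible |
|---|---|---|
| fixed $\beta\ge 1$ | $e^{-\varepsilon}$, in time $N^{O(\beta^2/\varepsilon)}$ (Theorem 2) | $e^{-\varepsilon}$ in time $N^{c\beta^2/\varepsilon}$, under Gap-ETH (Theorem 3) |
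| $\beta$ polynomial in $N$ | $1/(4n)$, in polynomial time (Theorem 4) | $n^{-(1-\delta)}$ in polynomial time, unless P = NP (Theorem 4) |
| $\beta=\infty$ | $1$, by linear programming (known) | |

Here $c>0$ is an absolute constant, $0<\varepsilon\le c\beta$, and $\delta>0$ is arbitrary. The first row is tight in $\beta$ and $\varepsilon$ jointly. Its algorithm also handles the maximin ratio, maximin payoff, and minimax regret criteria over a bounded interval of rationality levels. The same bounds hold for optimal commitment against a logit follower in normal-form games (Corollary 1).

**Two marketplaces with simple solutions.** Two common features restore structure. If the platform can also choose the assortment, messages that pool at most two states are exactly optimal at every rationality level (Proposition 1). If there are many products with independent values, it is nearly optimal to reveal the values of the high-revenue products and conceal the rest (Proposition 2).

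**Key technical ingredients.** The guarantee for shortlists comes from applying Jensen's inequality to logarithms of choice probabilities, which avoids a union bound over actions.

The matching lower bound must overcome two obstacles. The first is that posteriors must average to the prior, which cannot depend on the solution of the hard problem being encoded. We split the solution into two random shares and let each state describe part of only one share. The second is that utilities are bounded. We design actions so that a change in a constant fraction of $k$ blocks of states moves the logit weights by a factor $e^{\Theta(\beta^2/k)}$, which is the scale in Theorem 1.

### 1.2 Related Work

**Persuasion under bounded rationality.** The two papers above are the closest to ours. Feng, Ho, and Tang (2024) also treat state-dependent payoffs with two actions. There they show that no policy has a bounded approximation ratio at all rationality levels simultaneously. Yang and Zhang (2024) study the complexity of persuading a receiver who picks an approximate best response adversarially.

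**Sampling.** Replacing a distribution by an empirical sample is due to Althöfer (1994) and Lipton, Markakis, and Mehta (2003). Cheng et al. (2015) apply it to signaling and optimize over empirical posteriors by linear programming, and we use both ideas. The state-independent logit payoff is $O(\beta)$-Lipschitz and $e^{O(\beta)}$-stable in their sense. Their framework therefore already gives an additive approximation scheme, with exponent $O(\beta^2(\beta+\log(1/\varepsilon))/\varepsilon^2)$. Our guarantee is multiplicative, has the exact worst-case constant, and comes with a matching computational lower bound.

**Hardness of signaling and commitment.** Dughmi (2014), Bhaskar et al. (2016), and Rubinstein (2015) prove hardness of signaling in games with several players. Rubinstein masks an assignment by a random shift so that it fits the prior. Sharing a witness so that every local view is uninformative is a standard idea in zero-knowledge proofs (Ishai et al. 2007). Grouping clauses into large blocks is standard in Gap-ETH reductions (Dinur and Manurangsi 2018).

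For commitment against a logit follower, Černý et al. (2020) give algorithms for normal-form games, and Milec et al. (2021) prove NP-hardness for extensive-form games. We know of no earlier tight bounds for the normal-form problem.

**Assortments and pairwise pooling.** Proposition 2 is an informational analogue of the revenue-ordered assortments of Talluri and van Ryzin (2004). The splitting argument in Proposition 1 is related to those of Rayo and Segal (2010) and Anunrojwong, Iyer, and Lingenbrink (2024).

## 2. Preliminaries

**Environment.** A state $\omega\in[m]$ is drawn from a full-support prior $\lambda$. The receiver (user) chooses an action $a\in[n]$. In state $i$ she obtains $v_i(a)\in[0,1]$, and the sender (platform) obtains $u_i(a)\in[0,1]$, where $u$ is not identically zero. The sender's utility is *state-independent* if $u_i(a)=u(a)$ for all $i$. For $\mu\in\mathbb R^m_{\ge0}$, write $v(a\mid\mu)=\sum_i\mu_iv_i(a)$ and $u(a\mid\mu)=\sum_i\mu_iu_i(a)$.

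**Logit response.** A receiver with posterior $\mu$ and rationality level $\beta\in[0,\infty)$ chooses $a$ with probability

$$W_\beta(a\mid\mu)=\frac{\exp(\beta\, v(a\mid\mu))}{\sum_{a'}\exp(\beta\, v(a'\mid\mu))}.$$

The sender then earns $V_\beta(\mu)=\sum_a u(a\mid\mu)W_\beta(a\mid\mu)$.

A signaling scheme $\pi$ induces a distribution over posteriors with mean $\lambda$, and every such distribution comes from a scheme (Kamenica and Gentzkow 2011). Let $\mathrm{Payoff}_\beta[\pi]$ be the expectation of $V_\beta$ under this distribution, and let $\mathrm{OPT}(\beta)$ be its maximum over schemes. A *$\rho$-approximation algorithm* outputs a scheme with payoff at least $\rho\cdot\mathrm{OPT}(\beta)$. Instances are explicit tables of rational numbers, of total length $N$.

**Shortlists.** A *$k$-list* $L$ is a multiset of $k$ states, and $\mu_L$ denotes its empirical distribution.

**Definition 1.** The *$k$-shortlist version* $\pi^{(k)}$ of a scheme $\pi$ is the following scheme. In state $\omega_1$, run $\pi$ privately and let $\mu$ be the resulting posterior. Draw decoys $\omega_2,\dots,\omega_k$ independently from $\mu$. Announce only the multiset $L=\{\omega_1,\dots,\omega_k\}$.

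Given $\mu$, the states $\omega_1,\dots,\omega_k$ are i.i.d. By symmetry, given $(\mu,L)$, the true state has law $\mu_L$. Hence the receiver's posterior after seeing $L$ is $\mu_L$.

**An auxiliary function.** For $q\in[0,1]$ and $s\ge0$, let $\varphi_q(s)=\ln(1-q+qe^s)-qs$. This function is convex and nondecreasing in $s$, with $\varphi_q(0)=0$. Hoeffding's lemma gives $\varphi_q(s)\le s^2/8$.

For $s>0$, the maximum over $q$ is attained at $q=1/s-1/(e^s-1)\in(0,1)$ and equals the function $\psi(s)$ of the introduction. The quantity $e^{\psi(s)}$ is known as Specht's ratio (Specht 1960). Since $e^{sX}\le 1-X+Xe^s$ for $X\in[0,1]$, every random variable $X$ with values in $[0,1]$ satisfies

$$\mathbb E\,e^{s(X-\mathbb EX)}\le e^{\psi(s)}. \tag{1}$$

## 3. Shortlists Are Universally Near-Optimal

This section answers Question 1 and gives the algorithmic half of the answer to Question 2.

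**Theorem 1.** *Fix $\beta>0$ and an integer $k\ge1$, and let $\Gamma_k(\beta)=e^{-k\psi(\beta/k)}$.*

*(i) For every scheme $\pi$, the scheme $\pi^{(k)}$ is Blackwell more informative than both $\pi$ and $\pi^{(k+1)}$.*

*(ii) For every instance and scheme $\pi$, every rationality level at most $\beta$, and every state $i$ and action $a$,*

$$\Pr_{\pi^{(k)}}[a]\ \ge\ \Gamma_k(\beta)\Pr_\pi[a],\qquad \Pr_{\pi^{(k)}}[a\mid\omega=i]\ \ge\ e^{-2\beta/k}\,\Gamma_k(\beta)\Pr_\pi[a\mid \omega=i].$$

*Hence $\pi^{(k)}$ earns at least an $e^{-(\beta^2/8+2\beta)/k}$ fraction of the payoff of $\pi$, and at least a $\Gamma_k(\beta)$ fraction if the sender's utility is state-independent.*

*(iii) For every $\eta>0$, there is an instance with state-independent sender utility in which every scheme whose posteriors are each supported on at most $k$ states earns at most $(\Gamma_k(\beta)+\eta)\,\mathrm{OPT}(\beta)$.*

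**How much secrecy is needed.** A $k$-list leaves at most $\log_2k$ bits of uncertainty about the state. For example, suppose $\beta\le3$ and the platform cares only about the action. Lists of eleven states then retain more than 90% of the optimum, however large the market. By part (i), shorter lists are more transparent. By part (iii), the quadratic growth of the list length in $\beta$ cannot be avoided.

**One scheme for heterogeneous users.** Definition 1 refers to neither the utilities nor the rationality level. The proof below is also unchanged if an arbitrary constant is added to each action's utility. Part (ii) therefore holds type by type in any mixed logit population whose private tastes are independent of the state and whose rationality levels are at most $\beta$.

**Proof of Theorem 1.**

*Part (i).* Given $L$ and the signal of $\pi$, the true state has law $\mu_L$, which does not depend on that signal. So the true state and the signal of $\pi$ are independent given $L$. A receiver who sees $L$ can therefore simulate the signal of $\pi$. She can then draw one more decoy from its posterior, which simulates $\pi^{(k+1)}$.

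*Part (ii).* Since $\psi$ is nondecreasing, it suffices to treat level $\beta$. Condition on the posterior $\mu$ generated by $\pi$, and put

$$D_a=v(a\mid\mu_L)-v(a\mid\mu)=\frac1k\sum_{t=1}^k\big(v_{\omega_t}(a)-v(a\mid\mu)\big).$$

Then

$$\frac{W_\beta(a\mid\mu_L)}{W_\beta(a\mid\mu)}=\frac{e^{\beta D_a}}{\sum_{a'}W_\beta(a'\mid\mu)\,e^{\beta D_{a'}}}.$$

Applying Jensen's inequality twice gives

$$\ln\mathbb E\,\frac{W_\beta(a\mid\mu_L)}{W_\beta(a\mid\mu)}\ \ge\ \beta\,\mathbb ED_a-\ln\sum_{a'}W_\beta(a'\mid\mu)\,\mathbb E\,e^{\beta D_{a'}}. \tag{2}$$

We have $\mathbb ED_a=0$. By (1) and independence, $\mathbb Ee^{\beta D_{a'}}\le e^{k\psi(\beta/k)}$. So the right side of (2) is at least $-k\psi(\beta/k)$.

Inequality (2) also holds when we further condition on $\omega_1=i$. In that case $\mathbb ED_a\ge-1/k$ and $\mathbb Ee^{\beta D_{a'}}\le e^{\beta/k+(k-1)\psi(\beta/k)}$. The right side is then at least $-2\beta/k-k\psi(\beta/k)$.

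The pair consisting of $\mu$ and the true state has the same law under both schemes. Averaging over $\mu$ proves both inequalities.

*Part (iii).* Take a rational $q=p/r\in(0,1)$ and the uniform prior on $m$ states. One action pays the sender $1$ and has receiver utility $q$ in every state. For each $y\in[r]^m$ there is an action that pays $0$ and has receiver utility $\mathbf 1[y_i\le p]$ in state $i$. The sum over $y$ factorizes, so

$$V_\beta(\mu)=\Big(1+r^m\exp\sum_i\varphi_q(\beta\mu_i)\Big)^{-1}.$$

If $\mu$ is supported on at most $k$ states, convexity gives $\sum_i\varphi_q(\beta\mu_i)\ge k\varphi_q(\beta/k)$. Under no disclosure, the sum equals $m\varphi_q(\beta/m)\le\beta^2/(8m)$. So any scheme with supports of size at most $k$ earns at most the fraction

$$\frac{r^{-m}+e^{\beta^2/(8m)}}{r^{-m}+e^{k\varphi_q(\beta/k)}}$$

of the optimum. Let $m\to\infty$, and then let $q$ approach the maximizer in the definition of $\psi(\beta/k)$. ∎

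**Computing optimal and robust schemes.** For an interval $\mathcal B$ of rationality levels, consider the three criteria of Feng, Ho, Tang, and Wei (2026). They evaluate a scheme by the infimum over $\beta'\in\mathcal B$ of, respectively,

$$\frac{\mathrm{Payoff}_{\beta'}[\pi]}{\mathrm{OPT}(\beta')},\qquad \mathrm{Payoff}_{\beta'}[\pi],\qquad \mathrm{Payoff}_{\beta'}[\pi]-\mathrm{OPT}(\beta').$$

**Theorem 2.** *Given $\varepsilon>0$ and a closed interval $\mathcal B\subseteq[0,\beta]$, one can compute in time*

$$m^{O(1+(\beta+\beta^2)/\varepsilon)}\cdot\mathrm{poly}(N,\beta,1/\varepsilon)$$

*a scheme that is optimal within a factor $e^{-\varepsilon}$ under the first or second criterion, or within an additive $\varepsilon$ under the third. In particular, $\mathcal B=\{\beta\}$ gives an $e^{-\varepsilon}$-approximation algorithm.*

The algorithm solves a linear program with one variable per list. The details are in Appendix A.

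## 4. The Exponent $\beta^2/\varepsilon$ Is Optimal

Theorem 1(iii) shows that short lists can fail, but a different method might still beat Theorem 2. We rule this out under the Gap Exponential Time Hypothesis of Dinur (2016) and Manurangsi and Raghavendra (2017). We use the form stated by Dinur and Manurangsi (2018).

**Gap-ETH.** *There are constants $\delta_0,\gamma_0,\Delta_0>0$ for which no algorithm solves the following problem in time $O(2^{\delta_0M})$. The input is a 3-CNF formula with $M$ clauses in which each variable appears in at most $\Delta_0$ clauses. The task is to distinguish satisfiable formulas from those in which every assignment violates more than $\gamma_0M$ clauses.*

**Theorem 3.** *Assume Gap-ETH. There is an absolute constant $c>0$ such that, for all fixed $\beta\ge1$ and $0<\varepsilon\le c\beta$, no $e^{-\varepsilon}$-approximation algorithm for rationality level $\beta$ runs in time $O(N^{c\beta^2/\varepsilon})$. This holds even if the sender's utility is state-independent and takes only the values $0$ and $1$.*

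Some bound on $\varepsilon$ is necessary, because full revelation always earns an $e^{-2\beta}$ fraction of the optimum. The satisfiable instances in our reduction have optimum at least $1/3$, so the same exponent is needed for a small additive error.

**Proof overview.** We divide the clauses into $k\approx\beta^2/\varepsilon$ groups. A state consists of a group, one of two *sides*, and an assignment to the variables of that group. A good posterior encodes two global assignments, one per side, whose coordinatewise product satisfies the formula. Each of the two can be uniformly random, so good posteriors average to a fixed prior.

The actions that pay the sender gain logit weight when the encoded assignments are deterministic and their product satisfies many clauses. The other actions gain weight when groups disagree about a variable, or when the posterior is unevenly spread. The main work is to show that these penalties outweigh every possible gain from an irregular posterior.

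### 4.1 The Construction

Fix an integer $k\ge\beta$. Repeat literals so that every clause has exactly three positions. Discard fewer than $k$ clauses so that $kb$ remain, for an integer $b$. Put $\Delta=\lceil3\Delta_0\rceil$ and $\gamma=\gamma_0/2$. Each variable occupies at most $\Delta$ positions. For large $M$, in the negative case every assignment violates at least $\gamma kb$ clauses. Define

$$C=\lceil140\Delta/\sqrt\gamma\,\rceil,\quad s=\frac{\beta}{4kC}\le1,\quad \tau=\cosh s-1,\quad Z^*=\Big(1+\frac{16}{19}\tau\Big)^k,\quad T=\lceil Z^*\rceil .$$

Assignments take values in $\{\pm1\}$, with $+1$ meaning true. Write the literals of a clause as $\kappa_px_{z_p}$ for $p=1,2,3$, where $\kappa_p$ is a sign and $z_p$ a variable. For nonempty $S\subseteq\{1,2,3\}$, put $\chi_S(x)=\prod_{p\in S}x_{z_p}$ and $\kappa_S=(-1)^{|S|+1}\prod_{p\in S}\kappa_p$. Then

$$\sum_S\kappa_S\chi_S(x)=1-\prod_p(1-\kappa_px_{z_p}).$$

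The right side is $1$ if $x$ satisfies the clause and $-7$ otherwise. So exactly four of the seven equations $\kappa_S\chi_S(x)=1$ hold in the first case, and none holds in the second.

**States.** Divide the clauses into $k$ groups of size $b$. A *block* is a pair $B=(j,r)$ of a group $j\in[k]$ and a side $r\in\{1,2\}$. A state is a pair $(B,Y)$, where $Y$ is an assignment to the variables of group $j$. The prior chooses $B$ uniformly and then $Y$ uniformly.

**Tests.** A *test* of group $j$ is a pair $(f^1,f^2)$ of functions of $Y$. Each clause in the group contributes 19 tests:

- the seven parity tests $(\kappa_S\chi_S/2,\ \chi_S/2)$;
- for each position $p$, two copies of each of the bit tests $(Y_{z_p},0)$ and $(0,Y_{z_p})$.

Every test satisfies $\|f^1\|_\infty+\|f^2\|_\infty\le1$.

**Checks.** For each variable $z$, fix a *home* group $j(z)$ that contains it. For each position of each clause, holding a variable $z$ in a group $j\ne j(z)$, and for each side $r$, create a *check* $(B,B',z)$ with $B=(j,r)$ and $B'=(j(z),r)$.

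There are at most $6kb$ checks. Each block takes part in at most $3b+3b\Delta\le6b\Delta$ of them. Color the checks greedily with $12b\Delta$ colors, so that checks of the same color share no block.

**Actions.** Each action has a score $g\in[-1,1]$ in each state, and the receiver's utility is $(1+g)/2$. There are three kinds.

1. A *paying* action picks, for each group $j$, a test $(f^1,f^2)$ and a sign $\sigma_j$. Its score in state $((j,r),Y)$ is $\sigma_jf^r(Y)/C$.
2. A *consistency* action picks a color and a sign $\sigma_B$ for every block. For each check $(B,B',z)$ of that color, its score is $\sigma_BY_z$ on block $B$ and $-\sigma_BY_z$ on block $B'$. On all other blocks its score is $0$.
3. A *balance* action picks a sign $\sigma_B$ for every block. Its score on block $B$ is $(\sigma_B-\bar\sigma)/2$, where $\bar\sigma$ is the average of the signs.

The sender receives $1$ from paying actions and $0$ from the others. Replicate the actions, uniformly within each kind, so that the three kinds have sizes in the ratio $2:T:T$. For fixed $k$ and $\beta$, there are $b^{O(k)}$ actions and at most $2k\cdot8^b$ states. Hence $N\le2^{4b}$ for large $b$.

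**The payoff of a posterior.** Fix a posterior $\mu$. Let $\mathbb E_B$ denote expectation conditional on block $B$, using an arbitrary conditional distribution if $\mu(B)=0$. Put

$$w_B=2k\,\mu(B),\qquad d_B=|w_B-1|,\qquad h_{B,z}=\mathbb E_BY_z.$$

For a test $t=(f^1,f^2)$ of group $j$ and a check $e=(B,B',z)$, put

$$A_t=w_{j,1}\mathbb E_{j,1}f^1+w_{j,2}\mathbb E_{j,2}f^2,\qquad D_e=w_Bh_{B,z}-w_{B'}h_{B',z}.$$

The logit weight of an action is proportional to $\exp(\beta\,\mathbb E_\mu g/2)$. Averaging over the independent signs shows that the average weights of the paying and the non-paying actions are

$$Z_P=\prod_{j=1}^k\operatorname*{avg}_{t\text{ of group }j}\cosh(sA_t),$$

$$Z_N=\frac12\operatorname*{avg}_{\text{colors}}\ \prod_{e\text{ of that color}}\cosh(CsD_e)+\frac12\prod_B\cosh\frac{Csd_B}{2}.$$

Therefore $V_\beta(\mu)=Z_P/(Z_P+TZ_N)$.

### 4.2 Satisfiable Formulas

**Lemma 1.** *If the formula is satisfiable, then $\mathrm{OPT}(\beta)\ge V^*:=Z^*/(Z^*+T)\ge1/3$.*

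**Proof.** Let $x$ satisfy the formula. Draw a uniformly random assignment $y^1$, and let $y^2$ be the coordinatewise product of $x$ and $y^1$. Consider the posterior that is uniform over $2k$ states, one in each block $(j,r)$, given by the restriction of $y^r$ to group $j$. Each of $y^1$ and $y^2$ is uniformly distributed. So this random posterior has mean $\lambda$ and defines a scheme.

At every such posterior, $w_B=1$ and $D_e=0$, so $Z_N=1$. For each clause, $|A_t|=1$ for the twelve bit tests and four of the parity tests, and $A_t=0$ for the other three. So $Z_P=Z^*$. Finally, $T\le2Z^*$ because $Z^*\ge1$. ∎

### 4.3 Formulas Far from Satisfiable

**Lemma 2.** *If every assignment violates at least $\gamma kb$ clauses, then every posterior satisfies $Z_P/Z_N\le Z^*e^{-\gamma ks^2/30}$.*

**Proof.** Write $\ell(x)=\ln\cosh x$. For a test $t$ of group $j$, let

$$\bar A_t=\mathbb E_{j,1}f^1+\mathbb E_{j,2}f^2\in[-1,1].$$

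Let $a_j$ be the average of $|\bar A_t|$ over the $19b$ tests of the group.

*Step 1: decoding an assignment.* Let $y^r_z$ be the sign of $h_{(j(z),r),z}$, breaking ties arbitrarily. Let $x$ be the coordinatewise product of $y^1$ and $y^2$.

Fix a clause in group $j$. For a position $p$ and side $r$, abbreviate

$$y_{p,r}=y^r_{z_p},\qquad h_{p,r}=h_{(j,r),z_p},\qquad h^\circ_{p,r}=h_{(j(z_p),r),z_p}.$$

In block $(j,r)$, the bit $Y_{z_p}$ differs from $y_{p,r}$ with probability $(1-y_{p,r}h_{p,r})/2$. A union bound gives

$$|\mathbb E_{j,r}\chi_S-\chi_S(y^r)|\le\sum_{p\in S}(1-y_{p,r}h_{p,r}).$$

So the parity test for $S$ satisfies

$$|\bar A_t|\le\mathbf 1[\kappa_S\chi_S(x)=1]+\frac12\sum_{p\in S}\sum_r(1-y_{p,r}h_{p,r}).$$

Each position lies in four sets $S$, and the bit tests contribute $2\sum_{p,r}|h_{p,r}|$. Hence the sum of $|\bar A_t|$ over the 19 tests of the clause is at most

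$$16-4\cdot\mathbf 1[x\text{ violates the clause}]+2\sum_{p,r}\big(|h_{p,r}|-y_{p,r}h_{p,r}\big).$$

Since $y_{p,r}h^\circ_{p,r}\ge0$, each summand is at most $2|h_{p,r}-h^\circ_{p,r}|$. This difference is zero if $j=j(z_p)$. Otherwise the clause, position, and side define a check $e=(B,B',z_p)$, and

$$|h_{p,r}-h^\circ_{p,r}|\le|D_e|+d_B+d_{B'}.$$

Sum over all clauses, use that each block lies in at most $6b\Delta$ checks, and divide by $19b$. This gives

$$\sum_j\Big(a_j-\frac{16}{19}\Big)\le-\frac{\gamma k}{5}+\frac1b\sum_e|D_e|+2\Delta\sum_Bd_B. \tag{3}$$

*Step 2: bounding the paying weight.* For a test of group $j$, we have $|A_t-\bar A_t|\le d:=\max(d_{j,1},d_{j,2})$. We use three elementary facts:

- $\cosh(x+y)=\cosh x\cosh y\,(1+\tanh x\tanh y)$;
- $|\tanh x|\le|x|$;
- $\cosh(sx)\le1+\tau|x|$ for $|x|\le1$, by convexity.

Together they give $\cosh(sA_t)\le(1+\tau|\bar A_t|)\cosh(sd)(1+s^2d)$. Therefore

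$$\ln Z_P\le\sum_j\ln(1+\tau a_j)+\sum_B\big(\ell(sd_B)+s^2d_B\big).$$

The concave function $a\mapsto\ln(1+\tau a)$ lies below its tangent at $16/19$. Since $s\le1$, we have $s^2/2\le\tau\le0.55s^2$, so the slope of this tangent is in $[s^2/3,s^2]$. Combining this with (3) and $2\Delta+1\le3\Delta$ gives

$$\ln Z_P\le\ln Z^*-\frac{\gamma ks^2}{15}+\frac{s^2}{b}\sum_e|D_e|+\sum_B\big(3\Delta s^2d_B+\ell(sd_B)\big). \tag{4}$$

*Step 3: bounding the non-paying weight.* By concavity of the logarithm,

$$\ln Z_N\ge\frac1{24b\Delta}\sum_e\ell(CsD_e)+\frac12\sum_B\ell(Csd_B/2). \tag{5}$$

For $\theta\in[0,1)$, apply the weighted AM–GM inequality with weights $(1\pm\theta)/2$ to the two terms of $\cosh x$. This yields

$$\ell(x)\ \ge\ \theta|x|-\tfrac{1+\theta}2\ln(1+\theta)-\tfrac{1-\theta}2\ln(1-\theta)\ \ge\ \theta|x|-\theta^2. \tag{6}$$

Take $\theta=24\Delta s/C<1$. There are at most $6kb$ checks, so the first term of (5) is at least

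$$\frac{s^2}{b}\sum_e|D_e|-\frac{k\theta^2}{4}.$$

Split each summand of the second term into two equal halves. Convexity and $C\ge8$ give $\frac14\ell(Csd_B/2)\ge\ell(sd_B)$. Inequality (6) gives $\frac14\ell(Csd_B/2)\ge3\Delta s^2d_B-\theta^2/4$. Summing over the $2k$ blocks,

$$\ln Z_N\ge\frac{s^2}{b}\sum_e|D_e|+\sum_B\big(3\Delta s^2d_B+\ell(sd_B)\big)-k\theta^2. \tag{7}$$

By the choice of $C$, we have $\theta^2=576\Delta^2s^2/C^2\le\gamma s^2/30$. Subtracting (7) from (4) proves the lemma. ∎

### 4.4 Proof of Theorem 3

Put $c_0=\gamma/(480C^2)$, so that $\gamma ks^2/30=c_0\beta^2/k$. Let $c\le c_0/8$ and choose $k=\lfloor c_0\beta^2/(4\varepsilon)\rfloor$. Since $\beta\ge1$ and $\varepsilon\le c\beta$,

$$k\ \ge\ \frac{c_0\beta^2}{8\varepsilon}\ \ge\ \frac{c_0\beta}{8c}\ \ge\ \beta,\qquad\text{and}\qquad \frac{c_0\beta^2}{k}\ge4\varepsilon. \tag{8}$$

In the negative case, Lemma 2 and $T\ge Z^*$ show that every posterior has payoff at most

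$$\frac{Z^*}{Z^*+Te^{4\varepsilon}}\ \le\ V^*\cdot\frac{2}{1+e^{4\varepsilon}}\ \le\ V^*e^{-2\varepsilon}.$$

In the positive case, Lemma 1 shows that an $e^{-\varepsilon}$-approximation algorithm returns a scheme with payoff at least $V^*e^{-\varepsilon}$. Evaluating the returned scheme to a fixed accuracy therefore distinguishes the two cases. The evaluation takes time polynomial in $N$ and the size of the scheme.

Suppose the algorithm runs in time $O(N^{c\beta^2/\varepsilon})$. By (8), we have $c\beta^2/\varepsilon\le8ck/c_0$ and $1\le8ck/c_0$. For large $M$, the whole procedure thus takes time

$$N^{O(ck/c_0)}=2^{O(ckb/c_0)}=2^{O(cM/c_0)},$$

where the implied constants are absolute. For small enough $c$, this contradicts Gap-ETH. ∎

## 5. The Approximation Threshold for Highly Rational Receivers

We now let $\beta$ be part of the input. One might expect the problem to become easy again for large $\beta$, since $\beta=\infty$ gives a linear program. For polynomially large $\beta$, the opposite is true.

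**Theorem 4.**

*(i) There is a $1/(4n)$-approximation algorithm that runs in time $\mathrm{poly}(N,\beta)$.*

*(ii) For every $\delta\in(0,1)$, it is NP-hard to distinguish $\mathrm{OPT}(\beta)\ge1-\delta$ from $\mathrm{OPT}(\beta)\le n^{-(1-\delta)}$. This holds even if $\beta\le n^\delta$ and the sender's utility is state-independent with values in $\{0,1\}$.*

**Why logit choice is harder than rational choice.** A rational receiver compares single actions, so each recommendation imposes linear constraints. A logit receiver adds up the weights of all actions, and the sender must make many profitable actions attractive at the same time. Part (i) optimizes for one action per signal, and is proved in Appendix B. Part (ii) shows that no efficient algorithm does substantially better.

**Proof of Theorem 4(ii).** For every $\eta>0$, it is NP-hard to distinguish $p$-vertex graphs with independence number $\alpha\ge p^{1-\eta}$ from those with $\alpha\le p^\eta$ (Håstad 1999; Zuckerman 2007). Take $\eta=\delta/4$ and $t=\lceil8/\delta\rceil$, and assume that $p$ is large. Choose integers $K$ and $H$ with

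$$2\ln p\le K\le3\ln p,\qquad 0\le((1-\eta)t-3)\ln p-H\le2.$$

*The instance.* There is one state of prior mass $p^{-2}$ for each vertex. An extra state has the remaining mass $1-1/p$. For a posterior $\mu$ and a vertex $i$, put $z_i=p^2\mu_i$. Each action has a score that is affine in $\mu$:

- For each $t$-tuple of vertices $(i_1,\dots,i_t)$, a paying action has score $K(z_{i_1}+\dots+z_{i_t})-Kt$.
- One non-paying action has score $H$.
- For each vertex $i$, a non-paying action has score $H+Kt(z_i-1)$.
- For each edge $ij$, a non-paying action has score $H+Kt(z_i+z_j-1)$.

In every state the scores are $O(p^2\log p)$ in absolute value. Set $\beta=p^3$ and $v=1/2+\text{score}/\beta\in[0,1]$, so that logit weights are proportional to $e^{\text{score}}$. There are at most $p^2$ non-paying actions. Hence $p^t\le n\le2p^t$ and $\beta\le n^\delta$. The paying actions have total weight $e^{-Kt}(\sum_ie^{Kz_i})^t$.

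*Large independent set.* Let $I$ be independent with $|I|\ge p^{1-\eta}$. Let $\mu$ put mass $p^{-2}$ on each vertex of $I$ and the rest on the extra state. Then $\lambda\ge(1-1/p)\mu$ coordinatewise, so some scheme induces $\mu$ with probability $1-1/p$.

At $\mu$, the paying weight is at least $|I|^t$ and the non-paying weight is at most $p^2e^H$. Their ratio is at least $p$. So $\mathrm{OPT}(\beta)\ge(1-1/p)\,p/(p+1)\ge1-\delta$.

*No large independent set.* Fix any posterior. Let $\rho$ be the maximum of $0$, all values $z_i-1$, and all values $z_i+z_j-1$ over edges $ij$. The non-paying weight is at least $e^{H+Kt\rho}$.

The numbers $\tilde z_i=(z_i-\rho)^+$ satisfy $\tilde z_i\le1$, and $\tilde z_i+\tilde z_j\le1$ on edges. So the set $\{i:\tilde z_i>1/2\}$ is independent, and

$$\sum_ie^{Kz_i}\le e^{K\rho}\big(\alpha e^K+pe^{K/2}\big)\le e^{K(1+\rho)}(\alpha+1).$$

Therefore

$$V_\beta(\mu)\le(\alpha+1)^te^{-H}\le e^22^tp^{3-(1-2\eta)t}\le e^22^tp^{-(1-7\delta/8)t}\le n^{-(1-\delta)}. \qquad∎$$

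**Commitment against a logit follower.** Read the states as a leader's pure strategies. Maximizing $V_\beta(\mu)$ over $\mu$ is then the problem of finding a quantal Stackelberg equilibrium of a normal-form game.

**Corollary 1.** *Theorems 3 and 4, and Theorem 2 for a known rationality level, also hold for the problem $\max_\mu V_\beta(\mu)$.*

**Proof.** Apply Theorem 1(ii) to no disclosure under an optimal $\mu$, taken as the prior on its support. Some $k$-list then has $V_\beta(\mu_L)\ge e^{-(\beta^2/8+2\beta)/k}V_\beta(\mu)$, and we can enumerate all lists. For the factor $1/(4n)$, maximize $2^{-r}u(a\mid\mu)$ over each polytope $P_{a,r}$ of Appendix B and keep the best solution. Both reductions exhibit a good posterior in the positive case and bound $V_\beta$ at every posterior in the negative case, so they apply unchanged. ∎

## 6. Two Marketplaces with Simple Disclosure

The hard instances have correlated values, and they contain unprofitable actions that the sender cannot remove. This section treats two settings, each lacking one of these features. In both, the actions are products with state-independent revenues $u(a)\in[0,1]$, together with an outside option $0$ of revenue zero. The proofs are in Appendix C.

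**Assortment control.** Suppose that each signal also specifies which products are on offer. The outside option is always available.

**Proposition 1.** *With assortment control, for every prior and every $\beta$, some optimal scheme has all its posteriors supported on at most two states. An $e^{-\varepsilon}$-approximation can be computed in time $\mathrm{poly}(N,\beta,1/\varepsilon)$.*

The ability to withdraw products thus shortens the required lists from order $\beta^2/\varepsilon$ to two, and it removes the hardness in Theorems 3 and 4.

**Independent products.** Now suppose that all $n$ products must be offered. Their values $v(a)\in[0,1]$ are independent, and the outside option has a fixed logit weight $w_0\ge0$. *Revenue-ordered disclosure* with threshold $R$ reveals the value of every product with $u(a)>R$ and says nothing about the others. Write $\bar v(a)=\mathbb Ev(a)$.

**Proposition 2.** *Let $R\in[0,1]$ be the unique solution of*

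$$\sum_{a:\,u(a)>R}(u(a)-R)\,\mathbb Ee^{\beta v(a)}=Rw_0+\sum_{a:\,u(a)\le R}(R-u(a))\,e^{\beta\bar v(a)}. \tag{9}$$

*Revenue-ordered disclosure with threshold $R$ earns at least $\mathrm{OPT}(\beta)-\beta e^\beta/(2\sqrt n)$.*

Because the logit weight is convex in the posterior value, information about a product raises its expected weight. In a large market, the platform wants this boost exactly for the products that earn more than its average revenue per visit.

## 7. Conclusions and Future Directions

With many actions, bounded rationality limits how much a platform needs to conceal. Lists of order $\beta^2/\varepsilon$ suffice and can be necessary. Under Gap-ETH, searching over such lists is the fastest possible method, up to a constant factor in the exponent. For polynomially large $\beta$, the approximation threshold is $n^{1-o(1)}$.

Several questions remain. Theorem 3 concerns fixed $\beta$ and $\varepsilon$, and it would be interesting to know whether the same exponent is needed for growing $\beta$, or under ETH alone. Proposition 2 is informative only when $n$ is large compared with $e^{2\beta}$, which leaves open the complexity of independent products for larger $\beta$. Finally, inequality (2) uses the logit form, and the right list length for probit choice is unknown.

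## Appendix A. Proof of Theorem 2

Put $\eta=\varepsilon/20$ and $k=\max\{1,\lceil(\beta^2/8+2\beta)/\eta\rceil\}$. Consider the polytope of vectors $z=(z_L)\ge0$, indexed by the at most $m^k$ lists, that satisfy $\sum_Lz_L\mu_L=\lambda$. Every such $z$ defines a scheme, and every $\pi^{(k)}$ has this form. By Theorem 1, restricting to this polytope loses at most a factor $e^{-\eta}$, at all levels in $\mathcal B$ simultaneously.

The derivative of $\ln W_\beta(a\mid\mu)$ in $\beta$ is

$$v(a\mid\mu)-\sum_{a'}W_\beta(a'\mid\mu)\,v(a'\mid\mu)\in[-1,1].$$

So changing the rationality level by at most $\eta$ changes every payoff, and hence the optimum, by a factor within $e^{\pm\eta}$.

Choose a grid in $\mathcal B$ that comes within $\eta$ of every point of $\mathcal B$. At each grid point $\beta'$, compute rational estimates of all values $V_{\beta'}(\mu_L)$ within a factor $e^{\pm\eta}$. Polynomially many bits suffice, because every choice probability is at least $e^{-\beta}/n$.

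Let $P_{\beta'}(z)$ be the resulting linear estimate of the payoff, and compute $O_{\beta'}=\max_zP_{\beta'}(z)$. For any $\beta''\in\mathcal B$ within $\eta$ of $\beta'$:

- $P_{\beta'}(z)$ is within a factor $e^{\pm2\eta}$ of $\mathrm{Payoff}_{\beta''}[z]$;
- $O_{\beta'}$ is within a factor $e^{\pm3\eta}$ of $\mathrm{OPT}(\beta'')$.

According to the criterion, maximize the minimum over the grid of $P_{\beta'}(z)/O_{\beta'}$, of $P_{\beta'}(z)$, or of $P_{\beta'}(z)-O_{\beta'}$. Each of these problems is a linear program of the stated size.

Under the first two criteria, the estimated objective is within a factor $e^{\pm5\eta}$ of the true one. The total loss is therefore at most a factor $e^{-11\eta}$. Under the third criterion, the claim is trivial for $\varepsilon\ge1$. Otherwise $\eta\le1/20$, and since payoffs are at most $1$, the estimated objective is within $6\eta$ of the true one. The total loss is then at most $13\eta$. ∎

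## Appendix B. Proof of Theorem 4(i)

Let $g$ be a maximum of $O(1+\beta)$ rational affine functions with $e^x/2\le g(x)\le e^x$ on $[-\beta,\beta]$. Slightly lowered rational approximations of the tangents to $e^x$ at the integers will do. For each action $a$ and each integer $0\le r\le\lceil2\beta+\log_2n\rceil$, define

$$P_{a,r}=\Big\{\mu\in\Delta([m]):\ \sum_{a'}g\big(\beta v(a'\mid\mu)-\beta v(a\mid\mu)\big)\le2^r\Big\}.$$

If $W_\beta(a\mid\mu)\ge2^{-r}$, then $\mu\in P_{a,r}$. Conversely, $\mu\in P_{a,r}$ implies $W_\beta(a\mid\mu)\ge2^{-r-1}$. With one auxiliary variable for each $a'$, the cone over $P_{a,r}$ has a linear description of size $\mathrm{poly}(N,\beta)$.

Maximize $\sum_{a,r}2^{-r}u(a\mid\nu_{a,r})$ over vectors $\nu_{a,r}$ in these cones that sum to $\lambda$. A solution defines a scheme with one signal for each nonzero $\nu_{a,r}$. This scheme earns at least half the value of the program.

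It remains to bound that value. For each posterior $\mu$ of an optimal scheme, choose an action $a$ with $u(a\mid\mu)W_\beta(a\mid\mu)\ge V_\beta(\mu)/n$. Choose the least $r\ge0$ with $W_\beta(a\mid\mu)\ge2^{-r}$. It lies in the allowed range because $W_\beta(a\mid\mu)\ge e^{-\beta}/n$, and it satisfies $2^{-r}\ge W_\beta(a\mid\mu)/2$. Adding up the probability-weighted posteriors with the same pair $(a,r)$ gives a feasible solution of value at least $\mathrm{OPT}(\beta)/(2n)$. ∎

## Appendix C. Missing Proofs in Section 6

**Proof of Proposition 1.** Let $U(\mu)$ be the revenue of the best assortment at posterior $\mu$. Since $U$ is continuous, an optimal scheme with finitely many signals exists. For $R\ge0$, the logit formula shows that $U(\mu)\ge R$ if and only if

$$F_R(\mu):=\sum_{a\ne0}(u(a)-R)^+\,e^{\beta v(a\mid\mu)-\beta v(0\mid\mu)}\ \ge\ R.$$

The function $F_R$ is convex.

Suppose $\mu$ has at least three states in its support, and put $R=U(\mu)$. The directions that are supported on these states and have coordinate sum zero form a space of dimension at least two. One such nonzero direction is therefore orthogonal to $\nabla F_R(\mu)$. By convexity, $F_R\ge F_R(\mu)\ge R$ along the line through $\mu$ in this direction.

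The line leaves the simplex at two posteriors with smaller supports. Both have $U\ge R$, and $\mu$ is a mixture of them. Splitting repeatedly proves the first claim.

For the second claim, allow only two-state posteriors whose probabilities are multiples of $1/K$, where $K=\lceil4\beta/\varepsilon\rceil+1$. Every two-state posterior is a mixture of two neighboring grid points. Moving mass $1/K$ changes each choice probability, under each assortment, by a factor within $e^{\pm2\beta/K}$. So the grid loses at most a factor $e^{-\varepsilon/2}$.

At each of the $O(m^2K)$ grid points, the best assortment has the form $\{a:u(a)>R\}$ for some $R$. Hence $U$ can be evaluated within a factor $e^{\pm\varepsilon/4}$ in polynomial time. A linear program over the grid then gives the required scheme. ∎

**Proof of Proposition 2.** The left side of (9) minus the right side is continuous and strictly decreasing in $R$. It is nonnegative at $0$ and nonpositive at $1$, so the solution exists and is unique. Define

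$$Y_1=\sum_{u(a)>R}(u(a)-R)\big(e^{\beta v(a)}-\mathbb Ee^{\beta v(a)}\big),\qquad Y_2=-\sum_{u(a)\le R}(R-u(a))\,\beta e^{\beta\bar v(a)}\big(v(a)-\bar v(a)\big).$$

The terms of these sums are independent and centered, and each ranges over an interval of length at most $\beta e^\beta$. So both $Y_1$ and $Y=Y_1+Y_2$ have variance at most $n\beta^2e^{2\beta}/4$. The positive and negative parts of each therefore have expectation at most $\sqrt n\,\beta e^\beta/4$.

At any posterior, $V_\beta(\mu)-R=Q(\mu)/Z(\mu)$, where

$$Q(\mu)=\sum_a(u(a)-R)e^{\beta v(a\mid\mu)}-Rw_0,\qquad Z(\mu)=w_0+\sum_ae^{\beta v(a\mid\mu)}\ge n.$$

For products with $u(a)>R$, use Jensen's inequality $e^{\beta v(a\mid\mu)}\le\mathbb E_\mu e^{\beta v(a)}$. For the others, bound the exponential below by its tangent at $\bar v(a)$. With (9), these bounds give $Q(\mu)\le\mathbb E_\mu Y$. Hence

$$\mathrm{OPT}(\beta)\le R+\frac{\mathbb EY^+}{n}\le R+\frac{\beta e^\beta}{4\sqrt n}.$$

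Under revenue-ordered disclosure, independence and (9) give $Q=Y_1$. Its payoff is therefore at least $R-\mathbb EY_1^-/n\ge R-\beta e^\beta/(4\sqrt n)$. ∎
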